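# Contact rank and generic stabilisers of Lie algebras of arbitrary index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimova proved that an algebraic Lie algebra of index one is contact if and only if its coadjoint action has a generic stabiliser. We show that this is the index-one case of an identity valid for every algebraic Lie algebra: the index equals the contact rank plus the number of moduli of coadjoint stabilisers. When a generic stabiliser exists, we obtain a Chevalley restriction theorem with a finite linear Weyl group. We also determine how far her theorem on semi-invariants extends. Finally, we give a combinatorial criterion for a seaweed in any simple Lie algebra or its loop algebra to be contact, and we settle the question left open at the end of her paper.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. Unless stated otherwise, $\mathfrak q$ is the Lie algebra of a connected affine algebraic group $Q$.

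For $\alpha\in\mathfrak q^*$, the kernel of $d\alpha(x,y)=-\alpha([x,y])$ is the stabiliser $\mathfrak q_\alpha$, and $\mathfrak q\alpha=\mathfrak q_\alpha^\perp$. The *index* is $\operatorname{ind}\mathfrak q=\min\dim\mathfrak q_\alpha$, and forms attaining the minimum are *regular*. The orbit $Q\alpha$ is *conical* if it contains $k^\times\alpha$, or equivalently if $\alpha(\mathfrak q_\alpha)=0$. We call $\mathfrak q$ *stable* if it has a generic stabiliser, that is, if the $\mathfrak q_\alpha$ are conjugate for all $\alpha$ in a dense open set. We write $\operatorname{Sy}(\mathfrak q)\subset k[\mathfrak q^*]$ for the algebra generated by the semi-invariants.

### Known results

The main theorem of Yakimova [Y1] states that, **if $\operatorname{ind}\mathfrak q=1$**, then
$$\mathfrak q\text{ is contact}\iff\text{generic orbits are not conical}\iff\mathfrak q\text{ is stable}.$$
She also proves that $\operatorname{Sy}(\mathfrak q)$ is a polynomial ring when $\mathfrak q$ is contact, and that this can fail for other algebras of index one.

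In arbitrary index, $\mathfrak q_\alpha$ is a generic stabiliser exactly when $\mathfrak q_\alpha\cap[\mathfrak q,\mathfrak q_\alpha]=0$ (Tauvel–Yu [TY1]). For a generic stabiliser $\mathfrak h$, Panyushev [P, §§1, 3] identifies $k(\mathfrak q^*)^Q$ with the invariants of $N_Q(\mathfrak h)$ on $(\mathfrak q^*)^{\mathfrak h}$. That action need not factor through a finite group. Ooms [O] proves polynomiality results for special classes of index two, such as nilpotent algebras.

The index of seaweeds in simple and affine Kac–Moody algebras was computed by Joseph [J]. Meander descriptions of it are in [DK, Y2]. An index-one seaweed in a simple Lie algebra is contact exactly when it is quasi-reductive [CR]. In the affine case, [Y1] treats
$$\bar{\mathfrak q}(a,b)=\mathfrak s(\mathfrak{gl}_a\oplus\mathfrak{gl}_b)\ltimes\operatorname{Hom}(k^b,k^a)^{\oplus2},$$
which has index $\gcd(2a,a+b)-1$. When the index is one, it is shown there to be contact for even $a,b$ and not contact for $a=1$. Yakimova suspects that it is never contact for odd $a,b$, and leaves this open.

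### New results

Let $d\alpha$ have rank $2m$. A *contact system of rank $j$ at $\alpha$* is a family $\eta_1,\dots,\eta_j\in\mathfrak q^*$ such that
$$\ker d\eta_i=\ker d\alpha\ \text{ for all }i,\qquad \eta_1\wedge\dots\wedge\eta_j\wedge(d\alpha)^m\ne0 .$$
If such a system exists with $j+2m=\dim\mathfrak q$, we call $\mathfrak q$ *$j$-contact*. This is the left-invariant version of the structures studied in [A, F], and $1$-contact means contact.

Let $c(\alpha)$ be the largest rank of a contact system at $\alpha$. By Proposition 1 below, it is constant on a dense open set. We call this constant the **contact rank** $c(\mathfrak q)$.

Let $Z$ be the closure of $\{\mathfrak q_\alpha:\alpha\text{ regular}\}$ in the Grassmannian. The **number of moduli of stabilisers** $\mu(\mathfrak q)$ is the minimal codimension of a $Q$-orbit in $Z$. Thus $\mathfrak q$ is stable exactly when $\mu(\mathfrak q)=0$.

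**Theorem A.** *Let $\mathfrak q$ have any index $r\ge1$. Then*
$$c(\mathfrak q)+\mu(\mathfrak q)=\operatorname{ind}\mathfrak q .$$

*(1) The following are equivalent:*

- *(a) $\mathfrak q$ is $j$-contact for some $j$ (and then $j=r$);*
- *(b) there are a subspace $E\subset\mathfrak q^*$ and $\alpha\in E$ with $\mathfrak q^*=E\oplus\mathfrak q\alpha$ and $\mathfrak qE\subset\mathfrak q\alpha$;*
- *(c) $\mathfrak q$ is stable.*

*(2) In the situation of (b), put $\mathfrak h=\mathfrak q_\alpha$. The finite group $W=N_Q(\mathfrak h)/Z_Q(\mathfrak h)$ acts linearly on $E\cong\mathfrak h^*$, and restriction is an isomorphism $k(\mathfrak q^*)^Q\to k(E)^W$.*

*(3) The following are equivalent:*

- *(a) $c(\mathfrak q)=0$;*
- *(b) generic orbits are conical;*
- *(c) any two regular forms with conjugate stabilisers are conjugate.*

For $r=1$ this contains Yakimova's theorem. Condition (1b) is a non-reductive analogue of polarity in the sense of Dadok–Kac [DaK].

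In higher index, "stable" and "non-conical" are different conditions, and every pair $(c,\mu)$ occurs. Indeed, both numbers are additive under direct sums. They equal $(1,0)$ for $k$, and $(0,1)$ for $k\,\mathrm{id}\ltimes k^2$.

**Theorem B.** *Suppose that $\operatorname{ind}\mathfrak q=1$, or that $\operatorname{ind}\mathfrak q=2$ and $c(\mathfrak q)\ge1$. Then $\operatorname{Sy}(\mathfrak q)$ is finitely generated. It is a polynomial ring or a complete intersection defined by trinomials. This is sharp:*

*(1) The number of relations needed is unbounded among algebras of index one, and among stable algebras of index two.*

*(2) Finite generation fails for some algebra of index two, and for some stable algebra of index three.*

Now let $\mathfrak g$ be simple, with Cartan subalgebra $\mathfrak t$ of dimension $\ell$. Let $S,T$ be proper subsets of the set of affine simple roots. They define parabolic subalgebras of $\mathfrak g[t,t^{-1}]$ and the finite-dimensional seaweed
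$$\mathfrak q(S,T)=\mathfrak p(S)\cap\mathfrak p(T)^-=\mathfrak n_S^-\oplus\mathfrak t\oplus\mathfrak n_T^+ .$$
Here $\mathfrak n_S^\pm$ is spanned by the positive or negative root vectors of the finite root system with basis $S$. Ordinary seaweeds are the case $\alpha_0\notin S\cup T$.

Let $\mathcal K(S)$ be the Kostant cascade of $S$, and put $\Gamma=\mathcal K(T)\sqcup(-\mathcal K(S))$. By restriction to $\mathfrak t$, we regard $\Gamma$ as a family of points of $\mathfrak t^*$, possibly with repetitions.

**Theorem C.** *Generic coadjoint orbits of $\mathfrak q(S,T)$ are conical if and only if $\Gamma$ spans $\mathfrak t^*$ and lies on an affine hyperplane not containing $0$. The algebra $\mathfrak q(S,T)$ is contact if and only if $\Gamma$ consists of $\ell-1$ linearly independent points or of $\ell+1$ affinely independent points.*

In type A, the seaweed has a meander drawn on a cylinder (Section 5).

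**Theorem D.** *For $\mathfrak g=\mathfrak{sl}_n$, the number $\mu(\mathfrak q(S,T))$ equals the number of non-contractible cycles of the meander. In particular, for $a,b\geq1$ and $d=\gcd(a,b)$,*
$$\mu(\bar{\mathfrak q}(a,b))=\begin{cases}d&\text{if }a/d\text{ and }b/d\text{ are both odd},\\0&\text{otherwise.}\end{cases}$$
*Hence $\bar{\mathfrak q}(a,b)$ is never contact, and never stable, when $a$ and $b$ are odd.*

## 2. Proof of Theorem A

Fix any $\alpha\in\mathfrak q^*$, not necessarily regular. Put
$$\mathfrak h=\mathfrak q_\alpha,\qquad N=N_Q(\mathfrak h),\qquad \mathfrak n=\operatorname{Lie}N,\qquad \mathfrak a=\mathfrak h/(\mathfrak h\cap[\mathfrak q,\mathfrak h]).$$
As in [TY1, P], consider
$$X=[\mathfrak q,\mathfrak h]^\perp=\{\beta:\mathfrak q_\beta\supset\mathfrak h\}$$
and its dense open subset $X^\circ=\{\beta:\mathfrak q_\beta=\mathfrak h\}$. Restriction to $\mathfrak h$ gives an $N$-equivariant linear surjection $p:X\to\mathfrak a^*$.

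**Proposition 1.**

1. *$c(\alpha)=\dim\mathfrak a$.*
2. *$\ker p=\mathfrak n\beta$ for every $\beta\in X^\circ$. Hence $\dim X=\dim\mathfrak n-\dim\mathfrak h+c(\alpha)$.*
3. *The image $W$ of $N$ in $GL(\mathfrak a)$ is finite. Two points $\beta,\beta'\in X^\circ$ are $Q$-conjugate if and only if $p(\beta')\in Wp(\beta)$.*

*Proof.* (1) The form $(d\alpha)^m$ spans the top exterior power of $\mathfrak h^\perp$. So a contact system at $\alpha$ is a family in $X^\circ$ whose restrictions to $\mathfrak h$ are linearly independent. The set $p(X^\circ)$ is dense in $\mathfrak a^*$, so it contains a basis.

(2) We have $\ker p=X\cap\mathfrak h^\perp=X\cap\mathfrak q\beta$. For $x\in\mathfrak q$ and $h\in\mathfrak h$, we have $h(x\beta)=[h,x]\beta$. Thus $x\beta\in X$ exactly when $[\mathfrak h,x]\subset\mathfrak q_\beta=\mathfrak h$.

(3) Since $[\mathfrak n,\mathfrak h]\subset\mathfrak h\cap[\mathfrak q,\mathfrak h]$, the identity component $N^\circ$ acts trivially on $\mathfrak a$. So $W$ is finite.

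By (2), for every $\beta\in X^\circ$ the orbit $N^\circ\beta$ is open in the affine space $p^{-1}(p(\beta))$. Two such open orbits meet. Hence the non-empty fibres of $p|_{X^\circ}$ are exactly the $N^\circ$-orbits. Finally, any element of $Q$ carrying one point of $X^\circ$ to another normalises $\mathfrak h$. ∎

By (1), $c(\alpha)=\dim(\mathfrak h+[\mathfrak q,\mathfrak h])-\dim[\mathfrak q,\mathfrak h]$. This is generically constant, so $c(\mathfrak q)$ is well defined.

**The identity.** The map $\alpha\mapsto\mathfrak q_\alpha$ from the regular set to $Z$ is dominant, and its fibre through $\alpha$ is $X^\circ$. For generic $\alpha$ we get $\dim Z=\dim\mathfrak q-\dim X$. Therefore
$$\mu(\mathfrak q)=\dim Z-\dim Q/N=\dim\mathfrak n-\dim X=r-c(\mathfrak q).$$

**Part (1).** By Proposition 1(1), condition (a) says that $\mathfrak a=\mathfrak h$ for some $\alpha$, with $j=\dim\mathfrak h$.

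Condition (b) says that $\alpha\in E\subset X$ and that restriction maps $E$ isomorphically onto $\mathfrak h^*$. This forces $\mathfrak a=\mathfrak h$. Conversely, suppose $\mathfrak a=\mathfrak h$. Replace $\alpha$ by a point of $X^\circ$ with $p(\alpha)\ne0$, and take for $E$ a complement to $\ker p$ containing $\alpha$. So (a) and (b) are equivalent.

If they hold, then $X+\mathfrak q\alpha=\mathfrak q^*$, so $Q\times X^\circ\to\mathfrak q^*$ is dominant. Hence $\mathfrak h$ is a generic stabiliser and $j=r$. Conversely, (c) gives $c(\mathfrak q)=r$ by the identity, and this implies (a).

**Part (2).** Here $\mathfrak a=\mathfrak h$, so $W=N/Z_Q(\mathfrak h)$. The set $QX^\circ$ is dense, and each orbit in it meets $X^\circ$ in a single $N$-orbit. Hence restriction gives $k(\mathfrak q^*)^Q\cong k(X)^N$ [P, §1].

By Proposition 1(3), the subfield $p^*k(\mathfrak h^*)^W\subset k(X)^N$ separates the $N$-orbits in $X^\circ$. By Rosenlicht's theorem it equals $k(X)^N$. Since $QE$ is dense, the domain of definition of each rational invariant meets $E$. The assertion follows because $p|_E$ is an isomorphism.

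**Part (3).** If $c(\mathfrak q)=0$, then $\alpha|_{\mathfrak q_\alpha}=0$ for generic $\alpha$, which is (b).

Assume (b). The condition $\beta(\mathfrak q_\beta)=0$ is closed on the regular set, so it holds for all regular $\beta$. For every regular $\alpha$, the map $p$ therefore vanishes on $X^\circ$, and so $\mathfrak a=0$. Proposition 1(3) gives (c).

Assume (c). For regular $\alpha$, the dense subset $p(X^\circ)$ of $\mathfrak a^*$ is a single $W$-orbit, hence finite. So $\mathfrak a=0$, which gives (a). ∎

The same argument shows what happens in index one when algebraicity is dropped.

**Proposition 2.** *Let $\mathfrak q$ be any finite-dimensional Lie algebra of index one, and let $K$ be its algebraic adjoint group. The stabilisers $\mathfrak q_\alpha$ are generically $K$-conjugate if and only if $\mathfrak q$ is contact or $K$ has an open orbit in $\mathfrak q^*$.*

*Proof.* Under either condition $K\times k^\times$ has an open orbit, and the stabilisers along it are conjugate.

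Conversely, generic conjugacy makes $K\times X^\circ\to\mathfrak q^*$ dominant for some regular $\alpha$. So $\mathfrak k\beta+X=\mathfrak q^*$ for some $\beta\in X^\circ$, where $\mathfrak k=\operatorname{Lie}K$. If $\mathfrak q$ is not contact, every point of $X^\circ$ vanishes on $\mathfrak h$. Then $X\subset\mathfrak h^\perp=\mathfrak q\beta\subset\mathfrak k\beta$, so $K\beta$ is open. ∎

## 3. Proof of Theorem B

The positive part uses the pencil method familiar from actions of complexity one; compare [Kn, HS].

### The presentation

Put $G=Q\times k^\times$, with $k^\times$ acting on $\mathfrak q^*$ by scalars. The algebra $\operatorname{Sy}(\mathfrak q)$ is spanned by $G$-semi-invariants. Their irreducible factors are again semi-invariants, because $G$ is connected.

By Theorem A(3) and Rosenlicht's theorem, the hypothesis gives $\operatorname{trdeg}k(\mathfrak q^*)^G\le1$. If this degree is $0$, then $G$ has an open orbit and $\operatorname{Sy}(\mathfrak q)$ is a polynomial ring [SK, §4].

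Otherwise Lüroth's theorem gives $k(\mathfrak q^*)^G=k(F_1/F_0)$, where $F_0,F_1$ are coprime semi-invariants of the same weight and the same positive degree. Call the non-zero elements of $\langle F_0,F_1\rangle$, up to scalars, *members*. Distinct members are coprime. Every non-zero rational $G$-invariant is a scalar times a product of integer powers of members.

Let $\Lambda$ be the free abelian group on the irreducible $G$-semi-invariants, taken up to scalars. Let $\Lambda_0$ be the subgroup generated by the divisors of the members. It contains the kernel of the weight map from $\Lambda$ to the character group of $G$. Hence $\Lambda/\Lambda_0$ is finitely generated.

This quotient is a direct sum. It has one copy of $\mathbb Z$ for each irreducible semi-invariant dividing no member, and one non-zero summand for each reducible member. (Proper powers count as reducible.) So there are finitely many of each. Denote the former by $H_1,\dots,H_e$, and the latter by
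$$P_i=\prod_jP_{ij}^{\,l_{ij}}\qquad(1\le i\le s),$$
with the $P_{ij}$ irreducible. Then $F_0$, $F_1$, the $P_{ij}$ and $H_1,\dots,H_e$ generate $\operatorname{Sy}(\mathfrak q)$.

We claim that the $s$ displayed equations, with each $P_i$ written as a linear form in $F_0,F_1$, generate all relations. Call a monomial in the $P_{ij}$ and the $H$'s *reduced* if it is divisible by no $P_i$. Modulo the equations, every polynomial in the generators is a $k[F_0,F_1]$-combination of reduced monomials. So it suffices to show that reduced monomials are linearly independent over the polynomial ring $k[F_0,F_1]$.

Take a non-trivial dependence in which all terms have the same $G$-weight. It involves two distinct reduced monomials $M,M'$. The ratio of the corresponding terms is invariant, so $M/M'$ is a scalar times a product of integer powers of members. A member with positive exponent would divide $M$, and one with negative exponent would divide $M'$. Both are impossible. Thus $M=M'$, a contradiction.

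If $s\le2$, choose $F_0,F_1$ to include the reducible members and eliminate those generators. The result is a polynomial ring.

If $s\ge3$, eliminating $F_0$ and $F_1$ leaves the relations
$$M_i=\lambda_iM_1+\lambda_i'M_2\quad(3\le i\le s),\qquad\text{where }M_i=\prod_jP_{ij}^{\,l_{ij}} .$$
For a suitable lexicographic order their leading monomials are $M_3,\dots,M_s$, which are pairwise coprime. So the relations form a regular sequence. They have no linear terms, so the embedding dimension at the origin exceeds the Krull dimension by $s-2$. In particular, at least $s-2$ relations are needed.

### Sharpness

We adapt Nagata's action, whose use for Lie algebra invariants goes back to Dixmier, so as to obtain stability and small index.

Let $U\subset k^n$ be a subspace of codimension $m\ge1$. Let $V$ have basis $z,a_i,b_i,c_i$ for $1\le i\le n$. Let $\mathfrak l\subset\mathfrak{gl}(V)$ be spanned by
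$$x_i=b_i\partial_{a_i}+c_i\partial_{b_i},\qquad y_u=z\sum_iu_i\partial_{a_i}\ \ (u\in U),$$
$$t_i=b_i\partial_{b_i}+2c_i\partial_{c_i},\qquad t_0=z\partial_z .$$
The only non-zero brackets are $[t_i,x_i]=x_i$ and $[t_0,y_u]=y_u$. Put
$$\mathfrak l^+=\mathfrak l\oplus k\,\mathrm{id}_V,\qquad\mathfrak q_U=\mathfrak l\ltimes V,\qquad\mathfrak q_U^+=\mathfrak l^+\ltimes V .$$
These Lie algebras are algebraic.

Take $\xi\in V^*$ with $\xi(z)=\xi(c_i)=1$, $\xi(b_i)=0$ and $(\xi(a_i))_i\notin U$. Then $\mathfrak l^+_\xi=0$. Consequently, for both algebras, generic $\exp V$-orbits are the fibres of the restriction map to $V^*$. So all $V$-invariants are functions on $V^*$, and
$$\operatorname{ind}\mathfrak q_U=\dim V-\dim\mathfrak l=m,\qquad\operatorname{ind}\mathfrak q_U^+=m-1 .$$

Extend $\xi$ by zero on $\mathfrak l$. Its stabiliser in $\mathfrak q_U$ is $\mathfrak h=\{\sum v_ia_i:v\in U^\perp\}$, and $[\mathfrak q_U,\mathfrak h]\subset\langle b_1,\dots,b_n\rangle$. These two spaces meet trivially, so $\mathfrak q_U$ is stable.

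Each of the two algebras is the sum of a toral subalgebra and the nilpotent ideal spanned by $V$, the $x_i$ and the $y_u$. So $\operatorname{Sy}$ is the ring of invariants of this ideal. The invariants of the $x_i$ in $k[V^*]$ form the ring $k[z,c_i,g_i]$, where $g_i=a_ic_i-b_i^2/2$. On it, $y_u$ acts as $z\sum u_ic_i\partial_{g_i}$. Therefore
$$\operatorname{Sy}(\mathfrak q_U)=\operatorname{Sy}(\mathfrak q_U^+)=k[c_1,\dots,c_n,g_1,\dots,g_n]^U[z],$$
where $U$ acts by $g_i\mapsto g_i+u_ic_i$.

For $n=9$ there is a $U$ of codimension $3$ for which this ring of $U$-invariants is not finitely generated (Steinberg [St]). This proves (2).

For (1), take $n\ge3$, and let $U^\perp$ be spanned by $(1,\dots,1)$ and $(\theta_1,\dots,\theta_n)$ with the $\theta_i$ distinct. Put $\phi_i=g_i/c_i$. The rational invariants of the nilpotent ideal form the field $k(z,c_i,\sum\phi_i,\sum\theta_i\phi_i)$. So for both algebras the field of $G$-invariants is $k(F_1/F_0)$, where
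$$F_0=c_1\cdots c_n\sum\phi_i,\qquad F_1=c_1\cdots c_n\sum\theta_i\phi_i .$$
The polynomial $F_0$ is linear in the $g_i$ with coprime coefficients, and its factors must be invariant under the $x_i$. Hence $F_0$ is irreducible, and it is coprime to $F_1$. Each member $F_1-\theta_iF_0$ has the proper factor $c_i$. So $s\ge n$, which proves (1). ∎

## 4. Proof of Theorem C

We also allow $\mathfrak g=\mathfrak{gl}_n$. Write $\mathfrak q=\mathfrak q(S,T)$ and $\mathfrak l_S=\mathfrak n_S^-\oplus\mathfrak t\oplus\mathfrak n_S^+$. Let $e_\beta$ denote root vectors and $\operatorname{ht}$ the height of affine roots.

The cascade is obtained by taking the highest root of each irreducible component and repeating in the orthogonal subsystem. We use two standard facts about it [Ko].

- **(K1)** The roots of $\mathcal K(S)$ are pairwise orthogonal. The product of their reflections is the longest element $w_S$ of the Weyl group of $\mathfrak l_S$.
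- **(K2)** Let $\alpha\in(\mathfrak n_S^+)^*$ be non-zero on each cascade root vector and zero on the other root vectors. Then the kernel of $d\alpha$ on $\mathfrak n_S^+$ is the span of the cascade root vectors. The same holds for $\mathfrak n_S^-$.

Let $E_S\subset\mathfrak t$ be the span of the coroots of $\mathcal K(S)$. Put
$$\mathfrak t_1=E_S+E_T,\qquad\mathfrak t_0=\bigcap_{\gamma\in\Gamma}\ker\gamma,\qquad R=\Big\{\rho\in k^\Gamma:\sum_\gamma\rho_\gamma\,\gamma|_{\mathfrak t}=0\Big\}.$$
Then $\mathfrak t=\mathfrak t_0\oplus\mathfrak t_1$ and $\dim R=\dim(E_S\cap E_T)$.

The next two lemmas include the loop-algebra form of the Tauvel–Yu–Joseph index formula [TY2, J]. We give a direct proof, since we also need the shape of the stabilisers. The first lemma uses the Lagrangian subalgebra viewpoint from Poisson–Lie theory; compare [LY].

**Lemma 3.** $\operatorname{ind}\mathfrak q\ge\dim\mathfrak t_0+\dim R$.

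*Proof.* Put $e=\dim\mathfrak t_0+\dim R$.

*Step 1: a double of $\mathfrak q$.* The loop algebra has the invariant form $(xt^i,yt^j)=\delta_{i+j,0}(x,y)$. The Levi projections $\pi_S:\mathfrak p(S)\to\mathfrak l_S$ and $\pi_T:\mathfrak p(T)^-\to\mathfrak l_T$ preserve brackets and this form. Their kernels meet trivially.

Equip $\mathfrak d=\mathfrak l_S\oplus\mathfrak l_T$ with the difference of the two forms. Then $(\pi_S,\pi_T)$ embeds $\mathfrak q$ in $\mathfrak d$ as an isotropic subalgebra. Since $\dim\mathfrak d=2\dim\mathfrak q$, we have $\mathfrak d/\mathfrak q\cong\mathfrak q^*$ as $\mathfrak q$-modules.

*Step 2: a dense family of double cosets.* Let $D$ be the adjoint group of $\mathfrak d$. Let $H\subset D$ be the maximal torus corresponding to $\mathfrak t^2=\mathfrak t\oplus\mathfrak t$, and let $w\in D$ represent $(w_S,w_T)$. Let $P$ be the normaliser of $\mathfrak q$ in $D$.

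Define $\lambda:k^\times\to H$ by letting $\lambda(s)$ multiply $(e_\beta,0)$ by $s^{\operatorname{ht}\beta}$ and $(0,e_\beta)$ by $s^{-\operatorname{ht}\beta}$. Rescaling the images of the root vectors of $\mathfrak q$ shows that, in the Grassmannian,
$$\lim_{s\to0}\lambda(s)\mathfrak q=\mathfrak q_0:=\{(x,x):x\in\mathfrak t\}\oplus(\mathfrak n_S^-,0)\oplus(0,\mathfrak n_T^+).$$
We have $\mathfrak q_0+\mathfrak t^2+w\mathfrak q_0=\mathfrak d$. For generic $s$ the same holds with $\lambda(s)\mathfrak q$ in place of $\mathfrak q_0$. Thus
$$\mathfrak q+\mathfrak t^2+g\mathfrak q=\mathfrak d\qquad\text{for }g=\lambda(s)^{-1}w\lambda(s)\in Hw .$$
So the multiplication map $P\times Hw\times P\to D$ has surjective differential at $(1,g,1)$. Hence $PHwP$ is dense in $D$.

*Step 3: a rank bound.* For $g\in D$, define $\varphi_g:\mathfrak q\to\mathfrak d/\mathfrak q$ by $x\mapsto gx+\mathfrak q$. Its rank is constant on $PgP$.

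By (K1), both $w_S$ and $w_T$ act as $1$ on $\mathfrak t_0$ and as $-1$ on $E_S\cap E_T$. So for $g\in Hw$, the map $\varphi_g$ kills $\mathfrak t_0\oplus(E_S\cap E_T)$. By density, $\operatorname{rank}\varphi_g\le\dim\mathfrak q-e$ on all of $D$.

For $\xi\in\mathfrak d$, apply this bound to $g=\exp(s\operatorname{ad}\xi)\in D(k[[s]])$. Divide $\varphi_g$ by $s$ and set $s=0$. The resulting map $x\mapsto[\xi,x]+\mathfrak q$ has kernel of dimension at least $e$. This kernel is the stabiliser of $\xi+\mathfrak q\in\mathfrak q^*$. ∎

Let $\mathfrak m\subset\mathfrak q$ be spanned by the root vectors $e_\beta$ with $\beta\notin\Gamma$. Put $\Sigma=(\mathfrak t_1\oplus\mathfrak m)^\perp\subset\mathfrak q^*$. Let $\Sigma^\circ\subset\Sigma$ be the open set on which $d\alpha|_{\mathfrak m}$ is non-degenerate and $\alpha(e_\gamma)\ne0$ for all $\gamma\in\Gamma$.

**Lemma 4.** *The set $Q\Sigma^\circ$ is dense in $\mathfrak q^*$. Every $\alpha\in\Sigma^\circ$ is regular and satisfies*
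$$\mathfrak q_\alpha\cap(\mathfrak t_1\oplus\mathfrak m)=0.\tag{$*$}$$
*Moreover $\mathfrak q_\alpha=\mathfrak t_0\oplus\{y_\rho:\rho\in R\}$, where*
$$y_\rho\in\sum_\gamma\frac{\rho_\gamma}{\alpha(e_\gamma)}\,e_\gamma+\mathfrak t_1+\mathfrak m,\qquad\alpha(y_\rho)=\sum_\gamma\rho_\gamma .$$

*Proof.* We first show that $\Sigma^\circ\neq\varnothing$. Define $\alpha_s\in\Sigma$ by $\alpha_s|_{\mathfrak t}=0$ and $\alpha_s(e_\gamma)=s^{-|\operatorname{ht}\gamma|}$. In the basis $s^{|\operatorname{ht}\beta|}e_\beta$ of $\mathfrak m$, the entries of $d\alpha_s$ are
$$s^{|\operatorname{ht}\beta|+|\operatorname{ht}\beta'|-|\operatorname{ht}(\beta+\beta')|}\;d\alpha_1(e_\beta,e_{\beta'}).$$
The exponent is zero when $\beta,\beta'$ have the same sign, and positive otherwise. So at $s=0$ the matrix is block diagonal, and it is non-degenerate by (K2). Thus $\alpha_s\in\Sigma^\circ$ for generic $s$.

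Now let $\alpha\in\Sigma^\circ$. Since $[\mathfrak t_0,\mathfrak q]\subset\mathfrak m$, we have $\mathfrak t_0\subset\mathfrak q_\alpha$. Write an element of $\mathfrak q_\alpha$ as
$$y=h+\sum_\gamma\frac{\rho_\gamma}{\alpha(e_\gamma)}\,e_\gamma+v,\qquad h\in\mathfrak t,\ v\in\mathfrak m .$$
The equation $\alpha([\mathfrak t,y])=0$ says that $\rho\in R$. If $\rho=0$, then $\alpha([\mathfrak m,y])=0$ gives $v=0$, and the equations $\alpha([h,e_\gamma])=0$ give $h\in\mathfrak t_0$.

So the map $\mathfrak q_\alpha\to R$, $y\mapsto\rho$, has kernel $\mathfrak t_0$. This proves $(*)$. By Lemma 3 the map is surjective and $\alpha$ is regular, which gives the description of $\mathfrak q_\alpha$. Taking annihilators in $(*)$ gives $\mathfrak q\alpha+\Sigma=\mathfrak q^*$, so $Q\Sigma^\circ$ is dense. ∎

*Proof of Theorem C.* By Lemma 4, generic orbits are conical exactly when $\mathfrak t_0=0$ and $\sum\rho_\gamma=0$ for all $\rho\in R$. The first condition says that $\Gamma$ spans $\mathfrak t^*$. The second says that the equations $\gamma(x)=1$, for $\gamma\in\Gamma$, have a common solution $x\in\mathfrak t$. This proves the first assertion.

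An algebra is contact exactly when it has index one and non-conical generic orbits. Since $\operatorname{ind}\mathfrak q=\dim\mathfrak t_0+\dim R$, there are two possibilities:

- $\dim\mathfrak t_0=1$ and $R=0$;
- $\mathfrak t_0=0$ and $R=k\rho$ with $\sum\rho_\gamma\ne0$.

These are the two cases in the theorem. ∎

**Example.** In type $G_2$, with $\alpha_1$ short, take $T=\{\alpha_0,\alpha_1\}$ and $S=\{\alpha_2\}$. The only relation on $\mathfrak t$ is $\alpha_0+3\alpha_1-2(-\alpha_2)=0$, whose coefficients sum to $2$. So $\mathfrak q=\mathfrak t\ltimes k^3$ is contact. Its centre is trivial and its generic stabiliser lies in $k^3$, so it is not quasi-reductive. Thus the criterion of [CR] does not extend to affine seaweeds.

## 5. Proof of Theorem D

We work with $\mathfrak{gl}_n$. This adds a central direct summand to $\mathfrak q$ and does not change $\mu$. Index the matrix units of the loop algebra by $i,j\in\mathbb Z$, with $E_{i+n,j+n}=E_{ij}$ and $E_{i,j+n}=tE_{ij}$. The simple root $\alpha_i$, for $i\in\mathbb Z/n$, belongs to $E_{i,i+1}$.

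### The meander

The following is a periodic version of the graph of [DK]; compare [Y2].

Cut $\mathbb Z$ between $i$ and $i+1$ whenever $\alpha_i\notin T$. Let $\tau$ be the involution reversing each resulting block. Define $\sigma$ in the same way from $S$. The vectors $e_\gamma$ with $\gamma\in\Gamma$ are the $E_{i,\tau i}$ with $i<\tau i$ and the $E_{i,\sigma i}$ with $i>\sigma i$.

Draw an upper semicircle from $i$ to $\tau i$ in the first case, and a lower semicircle from $i$ to $\sigma i$ in the second. All arcs run clockwise, and no two cross. The *meander* is the image of this picture in the cylinder $\mathbb C/n\mathbb Z$. Its edge set is $\Gamma$. Its components are cycles and paths, where isolated vertices count as paths.

The space $\mathfrak t_0$ has basis $1_C=\sum_{i\in C}E_{ii}$, indexed by the components $C$. The space $R$ has basis $\rho_C$, indexed by the cycles. Here $\rho_C$ is $\pm1$ on the edges of $C$, according to whether they agree with a chosen direction of travel, and is $0$ elsewhere. Let $\omega(C)$ be the sum of its entries.

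**Lemma 5.** *If $C$ is contractible, then $\omega(C)=\pm2$. Otherwise $\omega(C)=0$.*

*Proof.* Upper and lower arcs alternate along $C$ and meet with vertical tangents. So a lift $z$ of $C$ to $\mathbb C$ is a simple regular $C^1$ curve. During one circuit of $C$, its tangent turns by $-\pi\,\omega(C)$.

If $C$ is contractible, the lift is closed. Hopf's Umlaufsatz then gives $\omega(C)=\pm2$.

Otherwise one circuit translates the lift by a non-zero integer $L$. Then $\zeta=\exp(2\pi\sqrt{-1}\,z/L)$ is a simple closed curve with winding number $1$ about $0$. Its tangent therefore turns by $2\pi$. Since $\arg\zeta'=\arg\zeta+\arg z'+\text{const}$, the tangent of $z$ turns by $0$. ∎

### Computing $\mu$

Fix $\alpha\in\Sigma^\circ$ and put $\mathfrak h=\mathfrak q_\alpha$. By Theorem A, Proposition 1 and Lemma 4, it suffices to show that $\dim(\mathfrak h\cap[\mathfrak q,\mathfrak h])$ is the number of non-contractible cycles.

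Let $\mathfrak z_C$ be the span of the $E_{ij}\in\mathfrak q$ with $i,j\in C$ modulo $n$. Then
$$\mathfrak q=\bigoplus_C\mathfrak z_C\oplus\mathfrak v,\qquad\mathfrak v=[\mathfrak t_0,\mathfrak q]\subset\mathfrak m .$$
Distinct $\mathfrak z_C$ commute, and $[\mathfrak z_C,\mathfrak v]\subset\mathfrak v$. So the decomposition is orthogonal for $d\alpha$, and $\mathfrak h$ is the sum of its intersections with the summands. By $(*)$, the vector $y_C=y_{\rho_C}$ lies in $\mathfrak z_C$. It follows that
$$\mathfrak h\cap[\mathfrak q,\mathfrak h]=\bigoplus_{C\text{ a cycle}}\langle1_C,y_C\rangle\cap[\mathfrak z_C,y_C].$$
The trace vanishes on commutators and on $y_C$, but not on $1_C$. So the summand for $C$ is contained in $ky_C$.

If $C$ is contractible, then $\alpha(y_C)=\omega(C)\ne0$, whereas $\alpha$ vanishes on $[\mathfrak q,\mathfrak h]$. So the summand is zero.

If $C$ is not contractible, then $\omega(C)=0$. Hence there is $x\in\mathfrak t\cap\mathfrak z_C$ with $\gamma(x)=1$ for every edge $\gamma$ of $C$. On $\mathfrak z_C$, write $\alpha$ as a multiple of the trace plus a form $\alpha'$ vanishing on $(\mathfrak t\oplus\mathfrak m)\cap\mathfrak z_C$. Then $x\alpha'=-\alpha'$, so $x$ normalises $\ker d\alpha'=\mathfrak h\cap\mathfrak z_C$. Therefore
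$$[x,y_C]-y_C\in\mathfrak h\cap(\mathfrak t_1\oplus\mathfrak m)=0 .$$
So the summand is $ky_C$. This proves the first assertion of Theorem D.

### The algebras $\bar{\mathfrak q}(a,b)$

Here $n=a+b$. The $T$-blocks are the translates of $[1,n]$ by $n\mathbb Z$, and the $S$-blocks are those of $[a+1,a+n]$. Modulo $n$,
$$\tau i\equiv1-i,\qquad\sigma i\equiv2a+1-i,\qquad\sigma\tau i\equiv i+2a .$$

Suppose first that $\gcd(a,b)=1$. If $n$ is odd, then $\sigma\tau$ is transitive on $\mathbb Z/n$ and $\tau$ has a fixed point. The meander is a single path, so $\mu=0$.

If $n$ is even, then $a$ and $b$ are odd. Both involutions change parity, and $\sigma\tau$ is transitive on the odd residues. So the meander is a single cycle. Traverse it by applying $\tau$ at odd vertices and $\sigma$ at even ones. Since $a+1$ is even, the total displacement of a lift is
$$\sum_{\substack{1\le i\le n\\ i\text{ odd}}}(\tau i-i)+\sum_{\substack{a<j\le a+n\\ j\text{ even}}}(\sigma j-j)=\frac n2+\frac n2\ne0 .$$
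The cycle is not contractible, so $\mu=1$.

In general, write $(a,b)=d(a',b')$, and let $\sigma',\tau'$ be the involutions for $(a',b')$. Group consecutive integers in sets of $d$ to identify $\mathbb Z$ with $\mathbb Z\times\{1,\dots,d\}$. Then $\sigma,\tau$ act as $\sigma',\tau'$ on the first factor, and both reverse the second. Hence $\sigma\tau=\sigma'\tau'\times\mathrm{id}$.

The number of infinite $\sigma\tau$-orbits, counted modulo translation by $n$, is twice the number of non-contractible cycles. Therefore $\mu(\bar{\mathfrak q}(a,b))=d\,\mu(\bar{\mathfrak q}(a',b'))$, which is the stated formula.

For odd $a,b$ the formula gives $\mu>0$. So $\bar{\mathfrak q}(a,b)$ is not stable, and by Theorem A it is not contact. ∎
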